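# Exact Turán theorems in random graphs and hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when an exact Turán-type theorem holds inside the binomial random $k$-graph, for every $k$-graph $F$ that is degree-stable with respect to a pattern with unique optimal weights. No balancedness is assumed. Either the threshold has order $n^{-1/m_k(F)}$, or it carries a logarithmic factor, in which case it is sharp and we find its constant. The result covers all non-bipartite edge-critical graphs, expansions of edge-critical graphs, the 3- and 4-uniform generalised triangles, and the Fano plane. The main tool is a decoupling theorem for near-optimal colourings of random hypergraphs.

## 1. Introduction

Let $G_p$ be the binomial random $k$-graph on $n$ vertices, where $k\ge2$. We identify hypergraphs with their edge sets, and "whp" means with probability tending to 1. For a $k$-graph $F$ without isolated vertices put
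$$m=m_k(F)=\max\Big\{\frac{|J|-1}{v(J)-k}: J\subseteq F,\ |J|\ge2\Big\},$$
and call $J$ *dense* if it attains the maximum.

Approximate Turán and stability theorems hold in $G_p$ once $p\gg n^{-1/m}$, by Conlon and Gowers [6], Schacht [19] and Samotij [17]. Babai, Simonovits and Spencer [3] asked when the *exact* theorems hold. The best previous results are these.

- For cliques, DeMarco and Kahn [7] found the order of the threshold, improving on Brightwell, Panagiotou and Steger [5].
- For strictly 2-balanced edge-critical graphs, Hoshen and Samotij [11] and Hoshen, Samotij and Zhukovskii [12] found the sharp threshold. Removing the balancedness assumption is posed as an open problem in [12].
- For $k\ge3$, two hypergraphs have been treated. For $F_5=\{123,124,345\}$ the threshold is known up to a constant factor [2, 4]. For the Fano plane, Hoshen [10] found the sharp threshold, with the positive statement proved for $p=o(1)$.

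We prove a general theorem that determines all of these thresholds and needs no balancedness.

### Degree-stability

A *pattern* is a nonempty set $P$ of $k$-element multisets of $[r]$. For a possibly partial vertex colouring $\alpha$ with colours in $[r]$, let $K_\alpha$ consist of the fully coloured $k$-sets whose multiset of colours, or *type*, lies in $P$. A $k$-graph is *$P$-colourable* if it lies in some $K_\alpha$. Write $b(G)$ and $\mathrm{ex}(G,F)$ for the largest sizes of a $P$-colourable and of an $F$-free subgraph of $G$.

Let $\lambda(y)$ be the probability that $k$ independent colours with law $y$ form a member of $P$. **We assume throughout that $\lambda(\cdot)$ has a unique maximiser $x$, and that all $x_i>0$.** Put $\lambda=\lambda(x)$.

Call $F$ *degree-stable* with respect to $P$ if $F$ is not $P$-colourable and there is $\varepsilon_0\in(0,\lambda)$ such that, for large $n$, every $F$-free $n$-vertex $k$-graph with minimum degree at least $(\lambda-\varepsilon_0)\binom{n-1}{k-1}$ is $P$-colourable. Every non-bipartite edge-critical graph has this property [9]. So do the Fano plane, $F_5$, $T_4=\{1234,1235,4567\}$, and the $k$-uniform expansions of edge-critical graphs of chromatic number greater than $k$. See [13, Table 1] and [15].

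### The threshold

Call $\tau\in[r]^k$ *illegal* if its multiset is not in $P$. A *$\tau$-role* consists of an ordered edge of $F$, the *root*, and a colouring of $F$ in which the root has colours $\tau$ and all other edges have types in $P$. Its *level* is the least value of $|J|-1$ over dense $J$ containing the root, or $\infty$ if there is no such $J$. Let $\ell_\tau$ be the largest level of a $\tau$-role, and let $\ell=\min_\tau\ell_\tau$. We show in Section 2 that roles exist and that $\ell\ge2$.

Suppose $\ell<\infty$. A *petal* of a role of level $\ell$ is a dense subgraph with $\ell+1$ edges containing the root. We consider petals up to isomorphisms preserving the colours and the ordered root. The weight of a petal $J$ is
$$w(J)=|\mathrm{Aut}\,J|^{-1}\prod_{v\in V(J)\setminus\text{root}}x_{\text{colour}(v)}.$$
If $\ell_\tau=\ell$, let $\kappa_\tau$ be the least total weight of a set of petals that includes a petal of every $\tau$-role of level $\ell$. Let $\kappa$ be the least such $\kappa_\tau$, and put
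$$p^*=n^{-1/m}\Big(\frac{k-1/m}{\kappa}\log n\Big)^{1/\ell}.$$

**Theorem 1.** *Let $F$ be degree-stable with respect to $P$, let $0<\varepsilon<1$, and let $G=G_p$. There are $c,C>0$ such that the following holds. If $\ell<\infty$, put $p^\pm=(1\pm\varepsilon)p^*$. If $\ell=\infty$, put $p^-=cn^{-1/m}$ and $p^+=Cn^{-1/m}$.*

*(a) If $p^+\le p\le1$, then whp every $F$-free $H\subseteq G$ can be made $P$-colourable by deleting at most $C(b(G)-|H|)$ edges. In particular, $\mathrm{ex}(G,F)=b(G)$ and every largest $F$-free subgraph is $P$-colourable.*

*(b) If $n^{1-k}\ll p\le p^-$, then whp $\mathrm{ex}(G,F)>b(G)$, so no largest $F$-free subgraph is $P$-colourable.*

Here are some examples.

| $F$ | $m$ | $\ell$ | $\kappa$ | threshold |
|---|---|---|---|---|
| books $K_{1,1,s}$ | $2$ | $2$ | $1/2$ | $\sqrt{3\log n/n}$ |
| $K_3\sqcup K_{3,4}$ | $11/5$ | $\infty$ | | $\Theta(n^{-5/11})$ |
| $F_5$ | $1$ | $2$ | $1/9$ | $\sqrt{18\log n}/n$ |
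| $T_4$ | $1$ | $\infty$ | | $\Theta(1/n)$ |
| Fano plane | $3/2$ | $6$ | $5/64$ | $n^{-2/3}(\frac{448}{15}\log n)^{1/6}$ |

For the $k$-uniform expansion of $K_{r+1}$, with $r\ge k$, we have $1/m=k-2+\frac2{r+2}$, $\ell=\binom{r+1}2-1$ and $\kappa=r^{1-r}\big(\binom{r-2}{k-2}r^{2-k}\big)^\ell$.

When $\ell=\infty$ we determine only the order of the threshold. For graphs, the same two cases appear in work of Engelberg, Samotij and Warnke [8] on typical $F$-free graphs.

The main difficulty is that one cannot afford a union bound over colourings. The switching arguments of [10, 11], which build on [7], handle colourings within $d$ of optimal at a cost exponential in $d$. Our Theorem 5 reduces the dependence on $d$ to $\exp(dn^{-c})$, for arbitrary decreasing events. It uses the idea of DeMarco and Kahn of combining cores with Harris's inequality, and the cores of near-optimal cuts from [12].

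## 2. Preliminaries

Put $V=[n]$, $N=\binom nk$, $N_1=\binom n{k-1}$, $M=pN_1$ and $t=pn^{1/m}$. Let $\Delta_i(Q)$ be the largest number of edges of $Q$ containing an $i$-set, so $\Delta_0(Q)=|Q|$. Throughout, $n$ is large. Implicit constants may depend on previously fixed parameters, other than those displayed in the same expression.

Colourings are total unless called partial. Put $\mathrm{val}(\sigma)=|G\cap K_\sigma|$. The *deficit* $\mathrm{def}(\sigma)=b(G)-\mathrm{val}(\sigma)$ changes by at most 1 when one edge of $G$ is changed.

A partial colouring $\alpha$ is *$\gamma$-balanced* if each colour $i$ is used at least $(x_i-\gamma)n$ times. Let $L_i(\alpha)$ consist of the coloured $(k-1)$-sets whose colours together with $i$ form a member of $P$.

**Lemma 2.**

*(a) Always $|K_\alpha|\le(\lambda+o(1))N$. For every $\gamma>0$ there is $\delta>0$ such that $|K_\alpha|\ge(\lambda-\delta)N$ implies that $\alpha$ is $\gamma$-balanced.*

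*Now let $\alpha$ be $\gamma$-balanced, with $\gamma$ small.*

*(b) $|L_i(\alpha)|=(\lambda\pm O(\gamma))N_1$, and $|L_i(\alpha)\setminus L_j(\alpha)|\ge c_PN_1$ for $i\ne j$, where $c_P>0$ depends only on $P$.*

*(c) If $\sigma$ colours the same set as $\alpha$ and $\Delta_1(K_\alpha\setminus K_\sigma)=o(N_1)$, then $\sigma=\pi\circ\alpha$ for an automorphism $\pi$ of $P$.*

*Proof.* Part (a) follows by compactness.

At the weights $x$, the link of colour $i$ has density $\partial_i\lambda(x)/k$. This equals $\lambda$ by the Lagrange conditions and Euler's identity. So if the link of $i$ in $P$ were contained in that of $j$, the two would be equal. Then moving weight from $i$ to $j$ would not change $\lambda(\cdot)$, contrary to uniqueness. This gives (b).

In (c), $\sigma$ is $\gamma'$-balanced by (a), where $\gamma'\to0$ as $\gamma\to0$. For each $v$, the sets $L_{\alpha(v)}(\alpha)$ and $L_{\sigma(v)}(\sigma)$ therefore differ in $O(\gamma+\gamma')N_1$ members. By (b), $\alpha$ and $\sigma$ induce the same partition, so $\sigma=\pi\circ\alpha$ for a permutation $\pi$. Since $|K_\alpha\setminus K_\sigma|=o(N)$, it preserves $P$. ∎

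A *forbidden link* is the link $\Lambda$ of a vertex $u$ of $F$, without isolated vertices, coloured by a $P$-colouring of $F-u$. Copies of $\Lambda$ must preserve colours.

We use the hypergraph removal lemma in its partite form (see [20]): a vertex-coloured $s$-graph with $o(n^{v(\Lambda)})$ copies of a fixed $\Lambda$ can be made $\Lambda$-free by deleting $o(n^s)$ edges.

**Lemma 3.**

*(a) An $F$-free $H$ with $|H|\ge(\lambda-\delta)N$ can be made $P$-colourable by successively deleting $O(\delta n)$ vertices, each of degree at most $(\lambda-\varepsilon_0)N_1$ when deleted.*

*(b) Every illegal $\tau$ has a* linear *role: one whose root meets every other edge in at most one vertex.*

*(c) There is $\gamma>0$ such that for each $\eta>0$ some $\zeta>0$ has the following property. Let $\alpha$ be $\gamma$-balanced with domain $U$. Let $L\subseteq\binom U{k-1}$ have at least $(\lambda-\varepsilon_0/2)N_1$ members and at most $\zeta n^{v(\Lambda)}$ copies of each forbidden link $\Lambda$. Then $|L\setminus L_i(\alpha)|\le\eta N_1$ for some $i$.*

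*Proof.* (a) Repeatedly delete a vertex violating the minimum degree condition for the current order. The remainder, on $n'$ vertices, is bounded in size or $P$-colourable. Hence
$$|H|\le\lambda\tbinom{n'}k+(\lambda-\varepsilon_0)\big(N-\tbinom{n'}k\big)+o(N),$$
which gives $n-n'=O(\delta n)$.

(b) Take a colouring $\sigma$ with proportions $x+o(1)$ and a $k$-set $f$ with colours $\tau$. Delete from $K_\sigma$ all edges meeting $f$ at least twice, and add $f$. The result has minimum degree $(\lambda-o(1))N_1$ and, by Lemma 2(c), is not $P$-colourable. So it contains a copy of $F$, which must use $f$.

(c) Destroy all forbidden links by deleting at most $\min(\eta,\varepsilon_0/4)N_1$ members of $L$. Add to $K_\alpha$ a new vertex with the resulting link $L'$. This hypergraph is $F$-free and satisfies the minimum degree condition, so it is $P$-colourable. By Lemma 2(c), $L'\subseteq L_i(\alpha)$ for some $i$. ∎

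As $F$ is not $P$-colourable, $\lambda<1$ and $F$ is not $k$-partite. Hence $F$ has a Berge cycle, with $s\ge2$ edges and at most $s(k-1)$ vertices. It follows that $m>1/(k-1)$. So linear roles have level at least 2, and $\ell\ge2$.

Call $i\in\{0,\dots,k\}$ *thick* if $i<k-1/m$, and *thin* otherwise. Both 0 and 1 are thick. For $J\subseteq F$ with at least one edge, isolated vertices allowed, put
$$g(J)=v(J)-k-(|J|-1)/m\ge0.$$
It vanishes exactly on single edges and dense subgraphs. Fix a sufficiently small $a=a(F,P)\in(0,1/2)$. In particular, $a$ is smaller than every positive value of $g$, and smaller than $k-i-1/m$ for every thick $i$.

### Probabilistic tools

Write $\Omega_p$ for a binomial random subset of a set $\Omega$, and put $\omega(A,A')=p^{-|A\cap A'|}\mathbf 1_{A\cap A'\ne\emptyset}$.

**Janson's inequalities** [14, Theorem 2.18]. Consider a finite indexed family of sets of equal size. The probability that $\Omega_p$ contains none of them is at most
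$$\exp\big(-1/(2\,\mathbb E\,\omega(A,A'))\big),\tag{J1}$$
where $A,A'$ are independent uniform members. It is also at most
$$\exp(-\mu+\Delta),\tag{J2}$$
where $\mu=\sum p^{|A|}$ and $\Delta$ is the sum of $p^{|A\cup A'|}$ over pairs of distinct intersecting members.

The next two devices come from Rödl and Ruciński [16].

**Thinning.** If $\mathcal D$ is down-closed, the probability that $\Omega_p$ can be put into $\mathcal D$ by at most $d$ deletions is at most $\varepsilon^{-d}\,\mathbb P(\Omega_{(1-\varepsilon)p}\in\mathcal D)$. To see this, delete each element independently with probability $\varepsilon$.

**Deletion.** Let $\Sigma(L)=\sum_jw_j\mathbf 1_{S_j\subseteq L}$, with $w_j\ge0$ and $1\le|S_j|\le s$. With probability at least $1-2^{-h}$, deleting at most $sh$ elements of $\Omega_p$ brings $\Sigma$ down to at most $2\,\mathbb E\Sigma(\Omega_p)$. Indeed, otherwise the ordered $h$-tuples of disjoint sets $S_j\subseteq\Omega_p$ have total product weight above $(2\,\mathbb E\Sigma)^h$, while its mean is at most $(\mathbb E\Sigma)^h$.

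**Containers.** We use the following form of a theorem of Saxton and Thomason [18, Corollary 3.6]. For all $s\ge2$ and $\zeta>0$ there is $\delta>0$ with this property. Let $\mathcal H$ be an $s$-graph on $\Omega$, let $0<\rho\le\delta$, and suppose $\Delta_j(\mathcal H)\le\delta\rho^{j-1}|\mathcal H|/|\Omega|$ for $2\le j\le s$. Then every $I$ spanning at most $\delta\rho^s|\mathcal H|$ edges lies in a container spanning at most $\zeta|\mathcal H|$ edges. The container is determined by a *fingerprint*: a tuple of at most $1/\delta$ subsets of $I$, each of size at most $\rho|\Omega|/\delta$. For $s=1$ the same statement is trivial.

**Lemma 4.** *For all $K,\zeta>0$ there are $c,C>0$ such that the following holds when $p|\Omega|\ge C$. Take at most $K$ hypergraphs $\mathcal H_i$ on $\Omega$, of uniformities $s_i\le K$, with $\Delta_j(\mathcal H_i)\le(p/C)^{j-1}|\mathcal H_i|/|\Omega|$ for $j\ge2$. Let $\mathcal Z$ be a family of at most $\exp(cp|\Omega|)$ subsets of $\Omega$.*

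*With probability at least $1-\exp(-cp|\Omega|)$, every $I\subseteq\Omega_p$ spanning at most $cp^{s_i}|\mathcal H_i|$ edges of each $\mathcal H_i$ lies in a set $I^*$ that spans at most $\zeta|\mathcal H_i|$ edges of each and satisfies*
$$|I\cap Z|\le p|I^*\cap Z|+\zeta p|\Omega|\quad\text{for all }Z\in\mathcal Z.$$

*Proof.* Take $\rho=\delta'p$ with $\delta'$ small, and let $I^*$ be the intersection of the containers. The union $T$ of the fingerprints has size $O(\delta')p|\Omega|$. The sum of $p^{|T|}$ over all choices of fingerprints is at most $\exp(O(\delta'\log(1/\delta'))p|\Omega|)$.

Given $T\subseteq\Omega_p$, Chernoff's bound shows that $|(\Omega_p\cap I^*\cap Z)\setminus T|$ exceeds $p|I^*\cap Z|+\zeta p|\Omega|/2$ with probability at most $\exp(-\zeta^2p|\Omega|/12)$. Take a union bound. ∎

Any $j$ edges of $F$ span at least $k+(j-1)/m$ vertices, so any $j$ edges of a link of $F$ span at least $k-1+(j-1)/m$. Hence, once $t$ exceeds a large constant, Lemma 4 applies to the hypergraph of copies of $F$. It also applies to the hypergraphs of copies of forbidden links under a balanced partial colouring.

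## 3. The decoupling theorem

**Theorem 5.** *There are $\gamma_0,C_0>0$, depending only on $P$ and $a$, such that the following holds for fixed $0<\gamma\le\gamma_0$ and $0<\varepsilon<1$, and all large $n$. Let $n^{1-k+a}\le p\le1-a$, $G=G_p$, $d\ge0$ and $R\subseteq V$. Call a partial colouring* admissible *if it is $2\gamma$-balanced and colours all of $R$.*

*For each admissible $\alpha$, let $\mathcal D_\alpha$ be a down-closed, possibly empty, family of subgraphs of $K_\alpha$. These families may be random, provided they are jointly independent of $G$. Suppose that*
$$\mathbb P\big(G_{(1-\varepsilon)p}\cap K_\alpha\in\mathcal D_\alpha\big)\le\xi\quad\text{for all admissible }\alpha.$$
*Then, except with probability at most $C_0r^{|R|}\exp(dn^{-a/20})\,\xi^{1-\varepsilon}$, every $\gamma$-balanced colouring of deficit at most $d$ has an admissible restriction $\alpha$ with $G\cap K_\alpha\notin\mathcal D_\alpha$.*

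Put $\nu=a/10$ and $W=\lceil n^\nu\rceil$. Write $G=G_1\cup G_2$, where $G_1,G_2$ are independent and have densities $(1-\varepsilon)p$ and $p_2\ge\varepsilon p$. Fix an ordering of all colourings. For a set $\mathcal C$ of colourings and $u\in V^r$, put
$$\mathcal C^u=\{\sigma\in\mathcal C:\sigma(u_i)=i\text{ for all }i\}.$$

The next lemma says that near-optimal colourings remain rigid even after conditioning on a very unlikely event.

**Lemma 6.** *Let $\mathcal C$ be a fixed set of $\gamma$-balanced colourings. Let $\mathcal B\subseteq\mathcal C$ be random, with $(G_1,\mathcal B)$ independent of $G_2$. Let $\sigma$ be the first maximiser of $\mathrm{val}$ on $\mathcal B$. Let $\mathcal E$ be the event that $\mathcal B\neq\emptyset$ and $\max_{\mathcal C}\mathrm{val}\le\mathrm{val}(\sigma)+d$. Call $\sigma'\in\mathcal C$* high *if $\mathrm{val}(\sigma')\ge\mathrm{val}(\sigma)+d-2W$.*

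*Outside an event of probability $o(\mathbb P(\mathcal E)+\exp(-n^{1+\nu}))$, uniformly in $\mathcal B,\mathcal C,d$, the event $\mathcal E$ implies the following. There is a set $U$ of at least $(1-\gamma)n$ vertices such that, for a proportion at least $\prod_i(x_i/2)$ of all $u\in V^r$, we have $\sigma\in\mathcal C^u$ and every high member of $\mathcal C^u$ agrees with $\sigma$ on $U$.*

*Proof.* **Step 1: a very likely event.** Let $I_v(\sigma)$ consist of the $k$-sets outside $K_\sigma$ that contain $v$. Since $\lambda<1$, it has size $\Omega(N_1)$ when $\sigma$ is balanced.

Call $v$ *$(\sigma,\sigma')$-regular* if, for each family $L=L_j(\sigma')\setminus L_i(\sigma)$, at least $a|L|-\gamma N_1$ sets $S\in L$ form with $v$ a $k$-set outside $G$. Let $\mathcal T$ be the event that, for all $\gamma$-balanced $\sigma,\sigma'$:

- all but $n^{1-\nu}$ vertices satisfy $|G_2\cap I_v(\sigma)|\ge(1-n^{-2\nu})p_2|I_v(\sigma)|$;
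- all but $n^{1-\nu}$ vertices are $(\sigma,\sigma')$-regular.

If $\mathcal T$ fails, then one of these counts is too small at each of $\Omega(n^{1-\nu})$ vertices. Its sum over a fixed such set is a sum of independent variables bounded by $k$. The Chernoff–Hoeffding bounds, and a union bound over $\exp(O(n))$ choices, give $\mathbb P(\mathcal T^c)\le\exp(-\Omega(n^{1+5\nu}))$.

**Step 2: adding a star.** For a fixed $\sigma$, let $\mathcal E_\sigma$ be the event that $\mathcal E$ holds with first maximiser $\sigma$. Removing from $G_2$ an edge outside $K_\sigma$ leaves $\mathcal B$ and $\mathrm{val}(\sigma)$ unchanged and increases no other value. It therefore preserves $\mathcal E_\sigma$.

Let $h=\lceil3W/\gamma\rceil$. Choose $v$ uniformly, and then a uniform $h$-subset $T$ of $I_v=I_v(\sigma)$. Let $\mathcal E_\sigma^+$ be the event that $\mathcal E_\sigma$ holds after $T$ is added to $G_2$. Thus $\mathcal E^+_\sigma\subseteq\mathcal E_\sigma$. Adding a fixed $T$ has the same effect on the law of $G_2$ as conditioning on $T\subseteq G_2$. Hence
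$$\mathbb P(\mathcal E_\sigma^+)=\mathbb E\Bigg[\mathbf 1_{\mathcal E_\sigma}\frac1n\sum_v\frac{\binom{|G_2\cap I_v|}h}{\binom{|I_v|}hp_2^h}\Bigg]\ge(1-o(1))\,\mathbb P(\mathcal E_\sigma\cap\mathcal T).$$
Here we used $hn^{-2\nu}=o(1)$ and $h^2=o(p_2|I_v|)$. The events $\mathcal E_\sigma$ partition $\mathcal E$, so
$$\sum_\sigma\mathbb P(\mathcal E_\sigma\setminus\mathcal E_\sigma^+)\le o(\mathbb P(\mathcal E))+\mathbb P(\mathcal T^c).\tag{1}$$

Call $v$ *loose* if, for some high $\sigma'$, at least $\gamma N_1$ members of $K_{\sigma'}\setminus(K_\sigma\cup G)$ contain $v$. If the chosen vertex is loose, then with probability at least $1/2$ the set $T$ contains more than $2W$ of these members. In that case $\mathcal E_\sigma^+$ fails. By (1) and Markov's inequality, outside an event of the permitted probability, $\mathcal E$ implies that $\mathcal T$ holds and at most $\gamma n/2$ vertices are loose.

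**Step 3: rigidity.** In this case let $U$ consist of the $(\sigma,\sigma)$-regular vertices that are not loose. Let $\sigma'$ be high. For each colour $j$, choose a $(\sigma,\sigma')$-regular $v_j\in U$ with $\sigma'(v_j)=j$, and put $\pi(j)=\sigma(v_j)$.

Since $v_j$ is not loose, $|L_j(\sigma')\setminus L_{\pi(j)}(\sigma)|\le2\gamma N_1/a$. By Lemma 2(b), the symmetric difference of these two links has size $O(\gamma)N_1$.

Now take any $v\in U$ with $\sigma'(v)=j$. As $v$ is not loose, only $O(\gamma)N_1$ members of $L_{\pi(j)}(\sigma)\setminus L_{\sigma(v)}(\sigma)$ form a non-edge with $v$. By $(\sigma,\sigma)$-regularity, this difference itself has size $O(\gamma)N_1$. For small $\gamma_0$, Lemma 2(b) forces $\sigma(v)=\pi(j)$. Thus $\sigma=\pi\circ\sigma'$ on $U$.

Finally, take any $u\in U^r$ with $\sigma(u_i)=i$ for all $i$. These tuples form a proportion at least $\prod_i(x_i-2\gamma)$ of $V^r$. If $\sigma'\in\mathcal C^u$, then $\pi$ is the identity. ∎

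Let $\mathrm{core}_h(\mathcal C,G)$ be the largest partial colouring contained in every $\sigma\in\mathcal C$ with $\mathrm{val}(\sigma)\ge\max_{\mathcal C}\mathrm{val}-h$.

*Proof of Theorem 5.* If $\xi\le\exp(-n^{1+\nu})$, take $\alpha=\sigma$ and use the union bound $r^n\xi\le\xi^{1-\varepsilon}$. So assume $\xi>\exp(-n^{1+\nu})$.

Fix the colours on $R$, at the cost of a factor $r^{|R|}$, and consider only $\gamma$-balanced colourings with these colours. Call $\sigma$ *bad* if $G_1\cap K_\alpha\in\mathcal D_\alpha$ for all its admissible restrictions $\alpha$. Any colouring violating the conclusion is bad, and badness does not depend on $G_2$.

Let $\mathcal E(\mathcal C,d)$ be the event that some bad $\sigma\in\mathcal C$ has $\mathrm{val}(\sigma)\ge\max_{\mathcal C}\mathrm{val}-d$. Put $\phi(d)=\max_{\mathcal C}\mathbb P(\mathcal E(\mathcal C,d))$, so $\phi(d)=0$ for $d<0$. It suffices to bound $\phi(d)$.

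Apply Lemma 6 with $\mathcal B$ the set of bad members of $\mathcal C$. Let $\sigma,U,u$ be as in its conclusion. Suppose $\mathcal E(\mathcal C^u,d-W)$ fails. Then all members of $\mathcal C^u$ within $W$ of the maximum on $\mathcal C^u$ are high. So $\alpha=\mathrm{core}_W(\mathcal C^u,G)$ contains $\sigma|_{U\cup R}$ and is admissible. There are two possibilities.

*(i) $\alpha$ is a restriction of $\sigma$.* Then $G_1\cap K_\alpha\in\mathcal D_\alpha$.

For fixed $u$ and $\alpha$, the event $\{\mathrm{core}_W(\mathcal C^u,G)=\alpha\}$ is increasing in $G_1\cap K_\alpha$. Indeed, a new edge of $K_\alpha$ raises by one the value of every colouring within $W$ of the maximum, so the set of these colourings is unchanged. Condition on $G_2$, on $G_1\setminus K_\alpha$ and on the families, apply Harris's inequality, and average. By independence,
$$\mathbb P\big(\mathrm{core}_W(\mathcal C^u,G)=\alpha,\ G_1\cap K_\alpha\in\mathcal D_\alpha\big)\le\xi\,\mathbb P\big(\mathrm{core}_W(\mathcal C^u,G)=\alpha\big).$$
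Summing over admissible $\alpha$, case (i) has probability at most $\xi$ for each $u$.

*(ii) $\alpha$ colours some vertex $v$ with a colour other than $i=\sigma(v)$.* Restricting $\mathcal C^u$ to the colourings that give $v$ colour $i$ keeps $\sigma$ and lowers the maximum by more than $W$. So $\mathcal E(\mathcal C',d-W)$ holds for one of $rn$ families $\mathcal C'$ determined by $\mathcal C$ and $u$.

Averaging over $u$ gives, with $C=C(P)$,
$$\phi(d)\le C\big(\xi+n\,\phi(d-W)\big).$$
Therefore $\phi(d)\le2C\xi(Cn)^{d/W}\le2C\xi\exp(dn^{-\nu/2})$. ∎

## 4. Obstacles of small degree

As in [7, 11], we treat illegal edges at vertices of small and large degree separately. In this section $t\ge1$, $p\le1-a$ and $\gamma\le\gamma_0$.

A nonempty $Q\subseteq G$ is a *$d$-obstacle* if there are a $\gamma$-balanced colouring $\sigma$ of deficit at most $d$ and a set $D$ of at most $d$ edges such that $Q\cap K_\sigma=\emptyset$ and $Q\cup((G\cap K_\sigma)\setminus D)$ is $F$-free. It is *pure* if moreover all its edges have the same type under $\sigma$. Nonempty subsets of a $d$-obstacle are $d$-obstacles, and some pure subset has at least $r^{-k}|Q|$ edges.

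For fixed $Q$, let $\xi(Q,p)$ be the maximum of $\mathbb P(Q\cup(G_p\cap K_\alpha)\text{ is }F\text{-free})$ over $2\gamma$-balanced partial colourings $\alpha$ that give all edges of $Q$ the same illegal type.

Conditioned on $Q\subseteq G$, the hypergraph $G$ has the law of $G_p\cup Q$. Removing edges outside $K_\sigma$ does not increase the deficit of $\sigma$. So Theorem 5 with $R=V(Q)$, together with thinning, gives for $d\ge|Q|$ and fixed $\delta\in(0,1)$
$$\mathbb P(Q\text{ is a pure }d\text{-obstacle})\le p^{|Q|}(C/\delta)^d\,\xi\big(Q,(1-\delta)^2p\big)^{1-\delta},\tag{2}$$
where $C=C(F,P)$.

Fix $\alpha$ as in the definition of $\xi$, and order each edge of $Q$ so that its colours are a common $\tau$. Take a $\tau$-role with root $e$. For nonempty $F'\subseteq F-e$, put $i=i(F')=|V(F')\cap e|$ and $\Phi(F')=n^{v(F')-i}p^{|F'|}$. From the definition of $g$,
$$\Phi(F')\ge t^{|F'|-1}n^{k-i}p,\qquad\Phi(F')=t^{|F'|}n^{g(F'+e)}.\tag{3}$$
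In particular,
$$\Phi(F')\ge\tfrac t2\lceil n^{k-i}p\rceil\quad\text{if }|F'|\ge2.\tag{4}$$

Let $\psi$ be a random colour-preserving injection of $V(F)$ that sends the root to a uniform ordered edge of $Q$ and is otherwise uniform. Let $A'$ be a fixed set of at most $|F|$ edges. There are $O(1)$ ways to map $F'$ into $A'$, so
$$p^{-|F'|}\,\mathbb P(\psi(F')\subseteq A')=O\Big(\frac{\Delta_{i(F')}(Q)}{|Q|\,\Phi(F')}\Big).\tag{5}$$
Define
$$\Psi(Q)=\min_\tau\ \max_{\tau\text{-roles}}\ \min_{F'}\ \frac{\Phi(F')}{\Delta_{i(F')}(Q)}.$$
By (5), (J1) and (2) with $\delta=1/2$, there are $c,C>0$ depending only on $F,P$ such that
$$\mathbb P(Q\text{ is a pure }d\text{-obstacle})\le p^{|Q|}\exp\big(Cd-c|Q|\Psi(Q)\big).\tag{6}$$

Near a logarithmic threshold we need the sharp exponent.

**Lemma 7.** *Suppose $\ell<\infty$ and $t^\ell=\Theta(\log n)$. Let $\delta>0$, and let $\gamma$ be small in terms of $\delta$. Suppose $|Q|=q$, $\Delta_i(Q)\le n^{k-i}p/\log^9n$ for thick $i$, and $\Delta_i(Q)=1$ for thin $i$. Then*
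$$\xi(Q,p)\le\exp\big(-(1-\delta)\kappa t^\ell q\big).$$

*Proof.* Fix $\alpha$ and $\tau$. For a role of level at least $\ell$, (3) and (5) give
$$p^{-|F'|}\,\mathbb P(\psi(F')\subseteq A')=O\Big(\frac1{qt\log n}\Big)\quad\text{unless }F'+e\text{ is a petal}.\tag{7}$$
If $\ell_\tau>\ell$, use a role of level $\ell_\tau$. There are then no exceptions in (7), and (J1) finishes the proof. So assume $\ell_\tau=\ell$.

For $f\in Q$ and each petal $J$ of a $\tau$-role, let $\mathcal A_{f,J}$ consist of the sets $A\subseteq K_\alpha$ such that $A+f$, rooted at $f$, is isomorphic to $J$. Then
$$\mu_J:=|\mathcal A_{f,J}|p^\ell=(w(J)\pm O(\gamma))t^\ell.$$

Put $h=\lceil\log n/\sqrt{\log\log n}\rceil$. Choose in $G$ a maximal collection $\mathcal M$ of pairwise disjoint sets, with $h_{f,J}\le h$ sets assigned to each family $\mathcal A_{f,J}$. For a fixed collection $\mathcal M$, let $\pi(\mathcal M)$ be the probability, given $\bigcup\mathcal M\subseteq G$, that $\mathcal M$ is maximal and $Q\cup(G\cap K_\alpha)$ is $F$-free. Put $\pi(\mathcal M)=0$ if its sets are not disjoint. The probability we want is at most
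$$\sum_{(h_{f,J})}\Big(\prod_{f,J}\frac{\mu_J^{h_{f,J}}}{h_{f,J}!}\Big)\,\mathbb E\,\pi(\mathcal M),$$
where $\mathcal M$ now consists of $h_{f,J}$ independent uniform members of each $\mathcal A_{f,J}$. The products sum to at most $(O(\log n)/h)^{O(hq)}=\exp(o(q\log n))$. It remains to bound $\mathbb E\,\pi(\mathcal M)$ for fixed counts.

Call $f$ *ready* for a $\tau$-role of level $\ell$ if $h_{f,J}=h$ for every petal $J$ of that role.

**Case 1: at most $\delta q/4$ edges are ready for some role.** At every other $f$, the petals with $h_{f,J}<h$ have total weight at least $\kappa$. If $\mathcal M$ is maximal, then $G$ contains no member of these families that is disjoint from $\bigcup\mathcal M$. Before applying (J2) we discard two negligible classes of members.

First, discard those meeting $\bigcup\mathcal M$. This union has $O(qh)$ edges. Since $\ell\ge2$, (7) applies to single edges $F'$ and shows that only a proportion $o(1)$ of all members are discarded.

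Second, discard any $A\in\mathcal A_{f,J}$ that also lies in another family $\mathcal A_{f',J'}$. Then $f'\ne f$. The set $S=V(A)\cap f'$ has thin size, by (3). The size $i=|S\cap f|$ is thick, because $S\cap f$ lies in two edges of $Q$. For each $f$ and each possible pair of sizes, the proportion of such $A$ is therefore
$$O\big(\Delta_i(Q)n^{i-|S|}\big)=O(t/\log^9n)=o(1).$$

The remaining family has $\mu\ge(1-\delta/2)\kappa t^\ell q$. Its sets are distinct and have size $\ell$, so (7) gives $\Delta=O(q\log n/t)=o(\mu)$. Thus $\pi(\mathcal M)\le\exp(-(1-2\delta/3)\kappa t^\ell q)$, which suffices.

**Case 2: $\Omega(q)$ edges are ready for one role.** Let $J_1,\dots,J_s$ be the petals of this role, now viewed as subgraphs of $F$, and let $B$ be their union. Taking unions and intersections of both vertex and edge sets, we have
$$g(J\cup J')+g(J\cap J')=g(J)+g(J').$$
Since $g\ge0$, it follows that $g(B)=0$. By the definition of level, it also follows that distinct petals share only the vertices of the root.

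At each ready edge, group the sampled sets into $\lfloor h/s\rfloor$ disjoint tuples, each with one set for each $J_i$. Identify each set with its $J_i$ by a uniform isomorphism. This gives $y=\Theta(qh)$ independent random maps $\chi_1,\dots,\chi_y$ on $V(B)$. Each is injective with probability $1-O(1/n)$, and is then uniform among colour-preserving embeddings with its root.

For two such maps, let $\Gamma(\chi,\chi')=\mathbb E\,\omega(A,A')$, where $A,A'$ are the images of $F\setminus B$ under independent uniform colour-preserving extensions. Put $\Gamma=0$ if either map is not injective.

For $F'\subseteq F\setminus B$, the inequality $g(B\cup F')\ge g(B)$ gives $|V(F')\setminus V(B)|\ge|F'|/m$. Hence $\Gamma(\chi,\chi)=O(1/t)$. No such $F'$ is an exception in (7), and at most $h$ maps have any given root. So for every fixed $\chi$,
$$\sum_i\mathbb E\,\Gamma(\chi,\chi_i)=O(1/t).$$

Expose the maps in order. Reject $\chi_i$ if it is not injective, or if the sum of $\Gamma(\chi_j,\chi_i)$ over previously accepted $j$ exceeds $t^{-1/2}$. By Markov's inequality and the last display, the conditional rejection probabilities $\rho_i$ always satisfy $\sum_i\rho_i=O(yt^{-1/2})$.

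If $Y$ counts the rejections, then successive conditioning gives $\mathbb E[z^Y\exp(-z\sum_i\rho_i)]\le1$ for $z\ge1$. Taking $z=t^{1/2}$, we get
$$\mathbb P(Y\ge y/2)\le t^{-y/4}\exp(O(y)).$$

If $Y<y/2$, apply (J1) to all extensions of accepted maps. Here $\mathbb E\,\omega=O(t^{-1/2}/y)$, and conditioning on $\bigcup\mathcal M\subseteq G$ only helps. So $\pi(\mathcal M)\le\exp(-\Omega(yt^{1/2}))$. If $B=F$, we simply have $\pi(\mathcal M)=0$.

Altogether $\mathbb E\,\pi(\mathcal M)\le\exp(-\Omega(y\log t))$. This suffices, because $y\log t\gg q\log n$. ∎

**Proposition 8.** *For all $K\ge1$ and $\varepsilon>0$ there are $\eta,\gamma,C>0$ such that, for $p^+\le p\le1-a$, whp no $Q$ with $\Delta_1(Q)\le\eta M$ is a $K|Q|$-obstacle.*

*Proof.* Choose a constant $s_0$ large in terms of $K,F,P$. Take $\eta=s_0^{-4}$ and $C=2s_0^4$, so $t\ge2s_0^4$. Put $s_1=\lceil10\log_2\log n\rceil$.

An *$s$-star* is a set of at least $2^{-s}n^{k-|S|}p$ edges containing a common *kernel* $S$ of thick size. The kernel may be empty. Suppose $Q$ is an obstacle as in the statement. For $s=s_0,\dots,s_1$ in turn, remove $s$-stars from $Q$ for as long as possible, and call their union $Q_s$. Let $Q_*$ be what remains. Either $|Q_s|\ge|Q|/s^2$ for some $s$, or $|Q_*|\ge|Q|/2$.

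**Case 1: $q:=|Q_s|\ge|Q|/s^2$.** In this case implicit constants depend only on $F,P$. Every star has at least $n^{a/2}$ edges. So $q\ge n^{a/2}$ and, given $s$ and $q$, there are $\exp(o(q))$ choices of kernels. The kernels lie in at most $2^sq/p$ $k$-sets altogether. Therefore the sum of $p^{q'}$ over all possible $q'$-subsets of such a $Q_s$ is at most
$$\exp(o(q))\,(3\cdot2^sq/q')^{q'}\le\exp(O(sq)).\tag{8}$$

Take a maximal $Q'\subseteq Q_s$ with $\Delta_i(Q')\le\lceil n^{k-i}p\rceil$ for all $i$. Every edge of $Q_s\setminus Q'$ contains a set whose $Q'$-degree attains this bound. There are at most $2^k|Q'|/p$ such $k$-sets, and they are determined by $Q'$. By (8), the probability of such a configuration with $|Q'|=\rho q$ is at most
$$\exp(o(q))\Big(\frac{3\cdot2^s}\rho\Big)^{\rho q}\Big(\frac{3\cdot2^k\rho}{1-\rho}\Big)^{(1-\rho)q}.$$
This is at most $\exp(-q)$ when $\rho\le c/s$, for a small $c=c(k)$. So whp we can always find a pure $Ks^2q$-obstacle $Q''\subseteq Q'$ of size $\Omega(q/s)$.

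We claim that $\Psi(Q'')\ge s^4$. Note that in a linear role, $|F'|=1$ implies $i(F')\le1$.

- If $s=s_0$, linear roles and (4) give $\Psi\ge\min(1/\eta,t/2)$.
- If $s>s_0$, then $\Delta_i(Q'')\le2^{1-s}n^{k-i}p$ for all thick $i$. When $t\ge(\log n)^{1/|F|}$, linear roles give $\Psi\ge\min(2^{s-1},t/2)$.
- If $s>s_0$ and $t<(\log n)^{1/|F|}$, then $\ell=\infty$. Roles of infinite level and (3) give $\Psi\ge\min(2^{s-1},n^a/\lceil t\rceil)$.

Each bound is at least $s^4$. By (6) and (8), the probability that such a $Q''$ exists is at most
$$\exp\big(O(Ks^2q)-\Omega(s^3q)\big)\le\exp(-q).$$
The sum over all sizes and all $s$ is $o(1)$.

**Case 2: $|Q_*|\ge|Q|/2$.** Now $\Delta_i(Q_*)\le n^{k-i}p/\log^{10}n$ for thick $i$. We pass to a pure subset $Q'$ of some size $q$. The sum of $p^q$ over all sets of $q$ edges is at most $(n^kp)^q$. We may assume that $\Delta_i(G)=O(n^{k-i}p+\log n)$ for all $i$, as this holds whp.

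If $t\ge\log^4n$, take $q\ge r^{-k}|Q_*|$. Linear roles and (4) give $\Psi(Q')\ge\log^2n$. So (6) bounds the total probability for this $q$ by $n^{-q}$.

Otherwise let $j$ be the least thin integer, so $n^{k-j}p\le t$. Choose $Q'$ greedily with $\Delta_j(Q')=1$ and $q=\Omega(|Q|/\Delta_j(G))$. It is a pure $d$-obstacle with $d=O(t+\log n)q$. Roles of largest level give $\Psi(Q')\ge\min(\log^{10}n,t^\ell)$, where $t^\infty=\infty$. Since $\ell\ge2$, (6) again gives $n^{-q}$ if $t^\ell\ge C'\log n$ for a large constant $C'$.

It remains to treat $\ell<\infty$ and $t^\ell=\Theta(\log n)$. Here $t=O(\sqrt{\log n})$, so whp $\Delta_j(G)=O(\log n/\log\log n)$, and we may take $d=o(q\log n)$. Apply (2), and Lemma 7 at density $(1-\delta)^2p$. The total probability for this $q$ is at most
$$(n^kp)^q\exp\big(o(q\log n)-(1-\delta)^{2\ell+2}\kappa t^\ell q\big).$$
We have $n^kp=n^{k-1/m+o(1)}$ and $\kappa t^\ell\ge(1+\varepsilon)(k-1/m)\log n$. For small $\delta$ the bound is therefore at most $n^{-\varepsilon q/2}$. Sum over $q\ge1$. ∎

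## 5. Vertices of large degree

For a hypergraph $H$ and $X\subseteq V$, let $H_X$ be the set of its edges meeting $X$. Put $c_0=\varepsilon_0/10$.

**Proposition 9.** *For every $\eta\in(0,1)$ there are $\gamma,C>0$ such that, if $t\ge C$ and $p\le1-a$, the following holds whp. Let $H\subseteq G$ be $F$-free, let $\sigma$ maximise $|H\cap K_\sigma|$, and put $Q=H\setminus K_\sigma$ and $D=(G\cap K_\sigma)\setminus H$. Let $X$ be a set of $z$ vertices of $Q$-degree at least $\eta M$, where $1\le z\le\gamma n$. If $\sigma$ is $\gamma$-balanced and $\mathrm{def}(\sigma)+|D|\le8zM$, then*
$$|D|\ge|Q_X|+c_0zM.$$

*Proof.* Choose $\zeta$ small in terms of $\eta$, then $c_1$ small, and then $\gamma$ and $1/C$ smaller still. Fix $X$ and a $2\gamma$-balanced partial colouring $\alpha$. Let $U$ be its domain minus $X$, and write $L_i=L_i(\alpha|_U)$. Let $G^X$ consist of the edges of $G$ with one vertex in $X$ and the rest in $U$. For $L\subseteq G^X$, let $L(v)$ be the link of $v\in X$ in $L$.

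We establish three properties, each failing with probability at most $\exp(-\Omega(zM))$.

**(A)** *All but $\zeta z$ vertices $v\in X$ are typical. This means that $|G^X(v)\cap L_i|\ge(\lambda-c_0)M$ for all $i$, and every $I\subseteq G^X(v)$ satisfies one of:*

1. $|I|\le(\lambda-4c_0)M$;
2. $|I\setminus L_i|\le\eta M/2$ *for some $i$;*
3. *$I$ contains at least $c_1n^{v(\Lambda)}p^{|\Lambda|}$ copies of some forbidden link $\Lambda$.*

Apply Lemma 4 on $\Omega=\binom U{k-1}$, with $\mathcal Z$ consisting of $\Omega$ and the sets $\Omega\setminus L_i$. If alternative 3 fails, then $I$ has a container $I^*$ with few forbidden links. If $|I^*|<(\lambda-5c_0)N_1$, we get alternative 1. Otherwise Lemma 3(c), with $\eta/4$, gives alternative 2. Together with Chernoff's bound, this shows that each $v$ is atypical with probability at most $\exp(-\Omega(M))$. The links are independent, so (A) follows.

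For $u\in V(F)$, a *$u$-map* is an injection $\psi$ sending $u$ into $X$ and the other vertices of $F$ into $U$. It is *supported by $L$* if it sends all edges at $u$ into $L$. Define
$$\Sigma(L)=\sum_u\big(zn^{v(F)-1}p^{\deg_F(u)}\big)^{-2}\sum_{\psi,\psi'}\omega\big(\psi(F-u),\psi'(F-u)\big),$$
where the inner sum is over pairs of $u$-maps supported by $L$.

To estimate $\mathbb E\Sigma(G^X)$, classify pairs by the subgraph $F'$ that $\psi$ maps onto $\psi(F)\cap\psi'(F)$. For a contributing pair, $F'$ has an edge avoiding $u$. If $u\notin V(F')$, the contribution is $O(n^{-v(F')}p^{-|F'|})=O(1/(n^kp))$. If $u\in V(F')$, then $|F'|\ge2$, and the contribution is $O(z^{-1}n^{1-v(F')}p^{-|F'|})=O(1/(tzM))$. Chernoff's bound and the deletion device now give the second property.

**(B)** *There is $G'\subseteq G^X$ with $|G'|\le2zM$, $|G_X\setminus G'|\le2\zeta zM$ and*
$$\Sigma(G')=O\big((\gamma+1/t)/(zM)\big).$$

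Properties (A) and (B) depend only on $G_X$. Condition on $G_X$, and fix a canonical $G'$.

**(C)** *Let $L\subseteq G'$ be such that at least $\zeta z$ of the links $L(v)$ satisfy alternative 3. Then $L\cup((G\cap K_{\alpha|_U})\setminus D')$ contains $F$ whenever $|D'|\le8zM$.*

For such an $L$, one forbidden link, coming from a vertex $u$, occurs $\Omega(zn^{v(\Lambda)}p^{\deg_F(u)})$ times in total. Extend these copies along the corresponding colouring of $F-u$. We obtain $\Omega(zn^{v(F)-1}p^{\deg_F(u)})$ supported $u$-maps with $\psi(F-u)\subseteq K_{\alpha|_U}$. For this family, $\mathbb E\,\omega=O(\Sigma(G'))$. The constants here do not depend on $\gamma$ or $t$.

By (J1), thinning and a union bound over $L$, property (C) fails with probability at most
$$2^{2zM}\,2^{8zM}\exp\Big(-\Omega\Big(\frac{zM}{\gamma+1/t}\Big)\Big)\le\exp(-zM).$$
This remains true if the edges avoiding $X$ have density $p/2$.

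**Decoupling.** Obtain $\tilde G$ from $G$ by resampling all $k$-sets meeting $X$. It is independent of $G_X$. Except with probability $\exp(-\Omega(zM))$, it differs from $G$ in at most $4zM$ edges.

If (A) or (B) fails for $\alpha$, let $\mathcal D_\alpha$ contain all subgraphs of $K_\alpha$. Otherwise let it contain those whose restriction to $U$ fails (C). These families are down-closed and determined by $G_X$. Apply Theorem 5 to $\tilde G$, with $R=\emptyset$, $\varepsilon=1/2$ and $d=12zM$. The failure probability is at most $\exp(o(zM)-\Omega(zM))$. Since $M\gg\log n$, we may sum over all $X$.

So whp every $(H,\sigma,X)$ in the statement has a restriction $\alpha$ of $\sigma$ satisfying (A), (B) and (C). Also, whp $\Delta_1(G)\le2M$.

**Counting edges.** Put $L=H\cap G'$. By (B),
$$\sum_{v\in X}\big(\deg_H(v)-|L(v)|\big)\le2k\zeta zM.$$
As $H$ is $F$-free, (C) with $D'=D$ shows that fewer than $\zeta z$ links $L(v)$ satisfy alternative 3.

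Suppose $L(v)$ satisfies alternative 2 with colour $i$. By the choice of $\sigma$, recolouring $v$ with $i$ leaves at least $\eta M$ illegal edges of $H$ at $v$. Hence $\deg_H(v)-|L(v)|\ge\eta M/2$. So there are $O(\zeta z/\eta)$ such vertices.

All other typical vertices satisfy alternative 1. Therefore
$$|H_X|\le\big(\lambda-4c_0+O(\zeta/\eta)\big)zM,\qquad|(G\cap K_\sigma)_X|\ge(1-\zeta)(\lambda-c_0)zM.$$
Finally, $|D|-|Q_X|\ge|(G\cap K_\sigma)_X|-|H_X|\ge c_0zM$. ∎

## 6. Proof of Theorem 1(a)

Whenever $p\gg n^{1-k}$, Chernoff's bound and a union bound show that whp
$$\mathrm{val}(\sigma)=p|K_\sigma|+o(pN)\text{ for all }\sigma,\quad\text{and so}\quad b(G)=(\lambda+o(1))pN.\tag{9}$$

**The range $p\ge1-a$.** For graphs, this range goes back to Alon, Shapira and Sudakov [1]. Whp every vertex lies in at most $2aN_1$ non-edges. If $|H|\le b(G)-aN$, the claim holds with $C=1/a$.

Otherwise Lemma 3(a) deletes $z=O(an)$ vertices and leaves a hypergraph with a $P$-colouring $\alpha$. If $a$ is small, Lemma 2 gives $|L_1(\alpha)|-2aN_1\ge(\lambda-\varepsilon_0/2)N_1$. Giving colour 1 to the deleted vertices shows that $b(G)\ge|H|+z\varepsilon_0N_1/2$. Deleting at most $zN_1$ edges makes $H$ colourable, as required.

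**The range $p^+\le p\le1-a$.** Apply Proposition 8 with $K=16/c_0$ to obtain $\eta$, and then apply Proposition 9. Let $\gamma$ be the smaller of their two values. Choose $\beta$ small in terms of $\eta$ and $\gamma$, then $\delta<c_0/4$ small in terms of $\beta$, and finally $C\ge1/\delta$ large.

Let $H\subseteq G$ be $F$-free, and define $\sigma,Q,D$ as in Proposition 9. Suppose for a contradiction that $b(G)-|H|<\delta|Q|$. Then $Q\ne\emptyset$, and
$$\mathrm{def}(\sigma)+|D|=b(G)-|H|+|Q|<(1+\delta)|Q|.\tag{10}$$

By (9), whp $|H|\ge(\lambda-2\delta)pN$. Apply Lemma 4 to the copies of $F$, with $\mathcal Z$ consisting of the complete $k$-graph and the complements of all $K_{\sigma'}$. The container of $H$ has at least $(\lambda-3\delta)N$ edges and an arbitrarily small density of copies of $F$. By the removal lemma and Lemma 3(a), at most $\beta N/2$ of its edges lie outside some $K_{\sigma'}$. Hence $|Q|\le\beta pN$.

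By (9), (10) and Lemma 2(a), $\sigma$ is $\gamma$-balanced. Let $X$ be the set of vertices of $Q$-degree at least $\eta M$. Then $z=|X|\le k|Q|/(\eta M)\le\gamma n$, and $|Q_X|\le2zM$.

Suppose $|Q_X|\ge(1-c_0/8)|Q|$. Then the left side of (10) is at most $8zM$, and Proposition 9 gives
$$|D|\ge(1+c_0/2)|Q_X|\ge(1+c_0/4)|Q|,$$
contrary to (10).

So $Q'=Q\setminus Q_X$ has at least $c_0|Q|/8$ edges, and $\Delta_1(Q')\le\eta M$. By (10) it is a $K|Q'|$-obstacle, contrary to Proposition 8. ∎

## 7. Proof of Theorem 1(b)

First suppose $t\le c$ for a small constant $c$. Deleting an edge from each copy of a fixed dense subgraph shows that $\mathbb E\,\mathrm{ex}(G,F)\ge(1-O(c))pN$. By the Efron–Stein inequality, $\mathrm{ex}(G,F)$ has variance at most $pN$. As $\lambda<1$, (9) gives $\mathrm{ex}(G,F)>b(G)$ whp. This settles the case $\ell=\infty$.

Now let $\ell<\infty$, $t\ge c$ and $p\le(1-\varepsilon)p^*$. We use a switching argument, inspired by the resampling argument of [12]. Fix small $\gamma$, and $0<\delta<\min(\nu,\varepsilon/4)$.

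Choose $\tau$ with $\ell_\tau=\ell$ and $\kappa_\tau=\kappa$. Let $\mathcal J$ consist of a set of petals attaining $\kappa_\tau$, together with a smallest rooted dense subgraph of each $\tau$-role of level below $\ell$. Every $\tau$-role contains a member of $\mathcal J$.

For an ordered $k$-set $f$ and a partial colouring $\alpha$, consider the embeddings of members of $\mathcal J$ that send the root to $f$, and send every other vertex to one that is uncoloured or has the correct colour. Let $\mathcal A(f,\alpha)$ consist of the images of their sets of non-root edges. This family shrinks when $\alpha$ is extended. If $\alpha$ is $2\gamma$-balanced, then
$$\sum_{A\in\mathcal A(f,\alpha)}\Big(\frac p{1-p}\Big)^{|A|}\le(\kappa+O(\gamma))t^\ell+O(1+t^{\ell-1})\le\Big(1-\frac\varepsilon2\Big)\Big(k-\frac1m\Big)\log n.\tag{11}$$

Whp $G$ has the following two properties.

1. Under every $2\gamma$-balanced partial colouring, it has $\Omega(pN)$ ordered edges with colours $\tau$.
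2. Each of its edges lies in at most $n^\delta$ copies of dense subgraphs of $F$.

The first follows from Chernoff's bound. For the second, note that $n^{v(J)-v(J')}p^{|J|-|J'|}\le t^{|J|-|J'|}$ whenever $J$ is dense and $\emptyset\ne J'\subseteq J$. So the expected number of copies through a given edge is polylogarithmic, even given the presence of any bounded set of edges. Every fixed moment of this number is therefore polylogarithmic. Markov's inequality for a large moment and a union bound give the claim.

Suppose that $\mathbb P(\mathrm{ex}(G,F)=b(G))$ is bounded away from zero along a subsequence. By (9), whp all optimal colourings are $\gamma$-balanced. Apply Lemma 6 with $d=0$ and with $\mathcal B=\mathcal C$ the set of all $\gamma$-balanced colourings. By averaging, we find a fixed $u$ and a family $\mathcal S$ of probability $\Omega(1)$ such that, writing $\alpha_h(G)=\mathrm{core}_h(\mathcal C^u,G)$, every $G\in\mathcal S$ satisfies the following:

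- $\mathrm{ex}(G,F)=b(G)$, and properties 1 and 2 hold;
- $\mathcal C^u$ contains an optimal colouring $\sigma$;
- $\alpha_{2W}(G)$ is $2\gamma$-balanced.

Put $s=\lfloor W/2\rfloor$. Take $G\in\mathcal S$ and one of its $\Omega(pN)$ ordered edges $f$ with colours $\tau$ under $\alpha_{2s}(G)$. Obtain $G'$ by deleting a maximal disjoint collection of members of $\mathcal A(f,\alpha_{2s}(G))$ contained in $G$. At most $|F|n^\delta\le s$ edges are deleted. Deficits relative to $\mathcal C^u$ therefore change by at most $s$, and so
$$\alpha_{4s}(G)\subseteq\alpha_{3s}(G')\subseteq\alpha_{2s}(G)\subseteq\alpha_s(G')\subseteq\sigma.\tag{12}$$

Let $Z(G')$ be the set of ordered edges $f'$ of $G'$ that have colours $\tau$ under $\alpha_s(G')$ and for which $G'$ contains no member of $\mathcal A(f',\alpha_s(G'))$. By (12), $f\in Z(G')$.

For any $f'\in Z(G')$, the hypergraph $(G\cap K_\sigma)+f'$ has more than $\mathrm{ex}(G,F)$ edges, so it contains a copy of $F$ through $f'$. Hence $G$ contains a member of $\mathcal A(f',\sigma)$. By (12), this member uses a deleted edge. Property 2 now gives $|Z(G')|=O(n^{2\delta})$. So each $G'$ arises with only $O(n^{2\delta})$ choices of $f$.

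Given $(G',f)$, the difference $G\setminus G'$ is a disjoint union of members of $\mathcal A(f,\alpha_{3s}(G'))$, and $\alpha_{3s}(G')$ is $2\gamma$-balanced. Both facts follow from (12). By (11), the total probability of the possible $G$ is at most
$$\mathbb P(G_p=G')\prod_{A\in\mathcal A(f,\alpha_{3s}(G'))}\Big(1+\Big(\frac p{1-p}\Big)^{|A|}\Big)\le\mathbb P(G_p=G')\,n^{(1-\varepsilon/2)(k-1/m)}.$$
Summing over $(G',f)$ yields
$$pN\,\mathbb P(\mathcal S)=O\big(n^{2\delta+(1-\varepsilon/2)(k-1/m)}\big).$$
Since $pN=\Omega(n^{k-1/m})$ and $k-1/m>1$, we get $\mathbb P(\mathcal S)=o(1)$, a contradiction. ∎
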